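\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{}[theorem]
\numberwithin{equation}{section}

\newcommand{\cl}{{\rm cl}}
\newcommand{\si}{{\rm si}}
\newcommand{\co}{{\rm co}}
\newcommand{\delete}{\backslash}

\title[The splitter theorem for elastic elements]{A Short Proof of the Splitter Theorem for Elastic Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call an element of a $3$-connected matroid \emph{elastic} if its deletion and its contraction are both $3$-connected up to series and parallel classes. Drummond and Semple proved a splitter theorem for such elements, in which a given $3$-connected minor is also retained. Their proof rests on a structure theorem of Drummond, Gershkoff, Jowett, Semple, and Singh. We give a short proof of the full splitter theorem from textbook facts about connectivity and $2$-sums. The main step is to choose a set that is minimal among the sides of vertical and cyclic $3$-separations taken together. The wheels-and-whirls theorem for elastic elements follows from the same argument.
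\end{abstract}

\maketitle

\section{Introduction}

Inductive arguments about $3$-connected matroids usually begin with the Wheels-and-Whirls Theorem of Tutte~\cite{tut66} or, if a minor has to be kept, with the Splitter Theorem of Seymour~\cite{sey80}. Neither theorem lets the user choose between deletion and contraction. Versions in which a fixed basis dictates the choice were obtained in~\cite{bre14, oxl08, whi13}. Drummond et al.~\cite{dru21} went further and found elements that can be removed in both ways, and Drummond and Semple~\cite{dru23} showed how to keep a minor as well. The purpose of this paper is to give a short, self-contained proof of the theorem of Drummond and Semple. We first recall its statement.

Let $e$ be an element of a $3$-connected matroid $M$. We call $e$ \emph{contractible} if the simplification $\si(M/e)$ is $3$-connected, \emph{deletable} if the cosimplification $\co(M\delete e)$ is $3$-connected, and \emph{elastic} if it is both. Let $N$ be a $3$-connected minor of $M$. An elastic element $e$ is \emph{$N$-elastic} if each of $\si(M/e)$ and $\co(M\delete e)$ has an $N$-minor. An element $e$ is \emph{$N$-revealing} if one of these two matroids has an $N$-minor but fails to be $3$-connected.

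There are two obstructions. A \emph{$4$-element fan} is the union of a triangle and a triad that share exactly two elements. The other obstruction comes from the matroid $\Theta_n$ of Oxley, Semple, and Vertigan~\cite{oxl00}. For $n\ge 3$, this matroid has $2n$ elements $w_1, \ldots, w_n, z_1, \ldots, z_n$. With $Z=\{z_1, \ldots, z_n\}$, its circuits are the sets
$$\{w_i, w_j, w_k\},\qquad (Z-\{z_i\})\cup \{w_i\},\qquad (Z-\{z_i\})\cup \{w_j, w_k\},$$
where $i$, $j$, and $k$ are distinct. We write $\Theta_n^-$ for $\Theta_n\delete w_n$. Suppose that $r(M), r^*(M)\ge 4$, and that $W, Z\subseteq E(M)$ satisfy $r(W)=r^*(Z)=2$ and $n=\max\{|W|, |Z|\}\ge 3$. Then $W\cup Z$ is a \emph{$\Theta$-separator} of $M$ if
\begin{enumerate}[(a)]
\item $M|(W\cup Z)$ is isomorphic to $\Theta_n$ or $\Theta_n^-$, or
\item $M^*|(W\cup Z)$ is isomorphic to $\Theta_n$ or $\Theta_n^-$.
\end{enumerate}
It \emph{reveals} $N$ if (a) holds and $Z$ contains an $N$-revealing element of $M$, or (b) holds and $W$ contains an $N^*$-revealing element of $M^*$. These notions are unchanged when $M$ and $N$ are replaced by their duals.

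The wheels-and-whirls theorem of Drummond et al.~\cite{dru21} is as follows.

\begin{theorem}
\label{thm: four}
A $3$-connected matroid with at least four elements that has neither a $4$-element fan nor a $\Theta$-separator has at least four elastic elements.
\end{theorem}

Our goal is its splitter counterpart, the main result of~\cite{dru23}.

\begin{theorem}
\label{thm: main}
Let $N$ be a $3$-connected minor of a $3$-connected matroid $M$. Suppose that $M$ has no $4$-element fans, that no $\Theta$-separator of $M$ reveals $N$, and that some element of $M$ is $N$-revealing. Then at least two elements of $M$ are $N$-elastic.
\end{theorem}

We derive both theorems from one statement that does not mention $N$. A partition $(X, \{e\}, Y)$ of $E(M)$ is a \emph{vertical $3$-separation} if
$$e\in \cl(X)\cap \cl(Y),\qquad r(X), r(Y)\ge 3,\qquad r(X)+r(Y)=r(M)+2.$$
It is a \emph{cyclic $3$-separation} if it is a vertical $3$-separation of $M^*$. In either case, we call $X$ and $Y$ \emph{sides} of $M$. Thus $M$ and $M^*$ have the same sides. A side is \emph{minimal} if it properly contains no side of either kind.

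\begin{theorem}
\label{thm: side}
Let $X$ be a minimal side of a $3$-connected matroid $M$ with no $4$-element fans. If $X$ contains fewer than two elastic elements, then, after possibly replacing $M$ by $M^*$, some element of $X$ is not contractible and $M$ has a $\Theta$-separator $W\cup Z$ of type {\rm (b)} with $X\subseteq W$.
\end{theorem}

The proof of Theorem~\ref{thm: main} in~\cite{dru23} takes as its input \cite[Theorem~1]{dru21}, whose proof occupies most of~\cite{dru21}. That theorem concerns a side that is minimal among vertical $3$-separations only. Non-contractible and non-deletable elements then need different arguments, and $\Theta$-separators arise in two different positions. Further lemmas in~\cite{dru23} check that the elements found keep $N$, treat corank three, and decide when a $\Theta$-separator reveals $N$.

Two changes remove most of this work. First, we minimise over both kinds of side at once, which makes the choice self-dual. Up to duality, a minimal side is then either a segment, or a set with at most one non-contractible element and at most one non-deletable element. Only the segment can produce a $\Theta$-separator. Second, we deal with $N$ before minimising, by finding a side all of whose elements keep $N$ under both operations. This property passes to subsets, so $N$ never has to be considered again.

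Several ingredients come from earlier work. Uncrossing against an extremal vertical $3$-separation is the method of~\cite{dru21, hal08, oxl08}. Lemmas~\ref{lem: vertical} and~\ref{lem: span} are well known; see~\cite{hal08, oxl08}. The configuration in Lemma~\ref{lem: theta} is essentially a segment-cosegment pair of Hall and Mayhew~\cite{hal08}. Lemma~\ref{lem: segment}(ii) is a version of a lemma in \cite[Section~4]{dru21}. Our proof of it starts as theirs does, but ends with a rank calculation in place of a further extremal choice. The use of a $2$-sum to keep $N$ follows~\cite{hal08} and \cite[Lemma~4.5]{bre14}. We prove all of these here, and quote only standard results from~\cite{ox11}. The additional results of~\cite{dru23}, on matroids with fans and on path-width, are not considered.

Section~\ref{sec: prelims} collects the preliminaries. Theorem~\ref{thm: side} is proved in Section~\ref{sec: sides}, and Theorems~\ref{thm: four} and~\ref{thm: main} are deduced from it in Section~\ref{sec: proofs}. For undefined terms, see~\cite{ox11}.

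\section{Preliminaries}
\label{sec: prelims}

If a $3$-connected matroid has at most three elements, then each of them is elastic, and so there are no revealing elements; nor are there any sides. We therefore assume from now on that $M$ is a $3$-connected matroid whose ground set $E$ has at least four elements. In particular, $M$ is simple and cosimple, and $M/e$ is connected for all $e\in E$.

\subsection*{Connectivity}

For $X\subseteq E$, let
\begin{equation}
\label{eq: lambda}
\lambda(X)=r(X)+r(E-X)-r(M)=r(X)+r^*(X)-|X|.
\end{equation}
The set $X$ is \emph{$3$-separating} if $\lambda(X)\le 2$, as is the case when $r(X)\le 2$. Since $M$ is $3$-connected, $\lambda(X)\ge 2$ whenever $|X|, |E-X|\ge 2$. We use three standard facts.
\begin{enumerate}[(C1)]
\item If $e\notin X$, then, by~\eqref{eq: lambda}, $\lambda(X\cup \{e\})-\lambda(X)$ is $1$, $0$, or $-1$ according as $e$ is in neither, exactly one, or both of $\cl(X)$ and $\cl^*(X)$.

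\item \emph{Orthogonality.} A circuit and a cocircuit never share exactly one element. If $(X, \{e\}, Y)$ partitions $E$, then $e$ is in exactly one of $\cl(X)$ and $\cl^*(Y)$.

\item \emph{Uncrossing.} Let $X$ and $Y$ be $3$-separating. As $\lambda$ is submodular, $X\cup Y$ is $3$-separating if $|X\cap Y|\ge 2$, and $X\cap Y$ is $3$-separating if $|E-(X\cup Y)|\ge 2$.
\end{enumerate}

\subsection*{Vertical and cyclic connectivity}

Let $(X, \{e\}, Y)$ be a vertical $3$-separation of $M$. Then $\lambda(X)=\lambda(Y)=2$ and $r(M)\ge 4$, and neither $X\cup \{e\}$ nor $Y\cup \{e\}$ is spanning. Since $Y\cup \{e\}$ is dependent, \eqref{eq: lambda} gives $r^*(Y\cup \{e\})\ge 3$. By duality, every side $X$ therefore satisfies
\begin{equation}
\label{eq: side}
|X|\ge 3,\qquad |E-X|\ge 4,\qquad r(E-X)\ge 3,\qquad r^*(E-X)\ge 3.
\end{equation}

\begin{lemma}
\label{lem: vertical}
If $e$ is not contractible, then $M$ has a vertical $3$-separation $(X, \{e\}, Y)$.
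\end{lemma}

\begin{proof}
The simple connected matroid $\si(M/e)$ has a $2$-separation, each part of which has rank at least two. Restoring the parallel classes gives a partition $(X, Y)$ of $E-\{e\}$ in which $X\cup \{e\}$ and $Y\cup \{e\}$ have rank at least three in $M$ and
$$r(X\cup \{e\})+r(Y\cup \{e\})\le r(M)+2\le r(X)+r(Y\cup \{e\}).$$
Here the second inequality holds because $\lambda(X)\ge 2$. Thus equality holds and $e\in \cl(X)$. By symmetry, $e\in \cl(Y)$.
\end{proof}

\begin{lemma}
\label{lem: span}
Let $(X, \{e\}, Y)$ be a vertical $3$-separation of $M$. Then $X-\cl(Y)$ is $3$-separating and spans $X\cup \{e\}$. Moreover, no cocircuit containing $e$ is a subset of $\cl(Y)$.
\end{lemma}

\begin{proof}
The set $X'=X-\cl(Y)$ is the complement of a non-spanning flat, so it contains a cocircuit and $|X'|\ge 3$. Hence
$$2\le \lambda(X')=r(X')+r(Y)-r(M)\le r(X)+r(Y)-r(M)=2,$$
which proves the first assertion. In particular, some circuit meets $\cl(Y)$ in $e$ alone, and the second assertion follows by orthogonality.
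\end{proof}

\begin{lemma}
\label{lem: cross}
Let $(A, \{x\}, B)$ be a vertical $3$-separation of $M$, and let $T$ be a $3$-separating set containing $x$. If $|B-T|\ge 2$ and $|A\cap T|\ge 2$, then $\lambda(A\cap T)=2$ and $x\in \cl(A\cap T)$.
\end{lemma}

\begin{proof}
Let $P=A\cap T$. Uncrossing $T$ with $A$ and with $A\cup \{x\}$ shows that $\lambda(P)=\lambda(P\cup \{x\})=2$. By (C1), $x\in \cl(P)\cup \cl^*(P)$. As $x\in \cl(B)$, orthogonality excludes $x\in \cl^*(P)$.
\end{proof}

\subsection*{Segments and $\Theta$-separators}

A \emph{segment} of $M$ is a set of rank two. The first of the next two lemmas recognises $\Theta_n$ and $\Theta_n^-$ from their fundamental circuits, and the second will supply those circuits in the dual.

\begin{lemma}
\label{lem: theta}
Let $Z=\{z_1, \ldots, z_n\}\subseteq E$, where $n\ge 3$ and $r^*(Z)=\lambda(Z)=2$. Let $m\in \{n-1, n\}$, and suppose that, for each $i\le m$, there is an element $w_i\notin Z$ such that $C_i=(Z-\{z_i\})\cup \{w_i\}$ is a circuit. Then $W=\{w_1, \ldots, w_m\}$ has rank two, and $M|(W\cup Z)$ is isomorphic to $\Theta_n$ or $\Theta_n^-$.
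\end{lemma}

\begin{proof}
By~\eqref{eq: lambda}, $Z$ is independent. Thus $C_i$ is the only circuit in $Z\cup \{w_i\}$, and so the $w_i$ are distinct. Since $W\subseteq \cl(Z)\cap (E-Z)$, submodularity gives $r(W)\le \lambda(Z)=2$. Hence $r(W)=2$, and the circuits within $W$ are its $3$-element subsets.

Let $C$ be a circuit of $M|(W\cup Z)$ that meets $Z$ and is not one of the $C_i$. Then $|C\cap W|=2$, say $C\cap W=\{w_j, w_k\}$. Every $3$-element subset of $Z$ is a triad, so $|Z-C|\le 1$ by orthogonality. As $C$ contains neither $C_j$ nor $C_k$, it follows that $C=(Z-\{z_i\})\cup \{w_j, w_k\}$ for some $i\notin \{j, k\}$. Conversely, a set of this form has $n+1$ elements and rank at most $n$, so it contains a circuit. Of the sets just listed as possible circuits, it contains only itself. Thus $M|(W\cup Z)$ has the required circuits.
\end{proof}

\begin{lemma}
\label{lem: segment}
Let $X$ be a segment with $|X|\ge 3$, and suppose that $X\cup \{e\}$ is a cocircuit for some $e\notin X$. Let $L=\cl(X)$.
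\begin{enumerate}[{\rm (i)}]
\item Every element of $X$ is deletable.
\item If at least two elements of $X$ are not contractible, then $|L-X|\le 1$ and, for each non-contractible $x\in X$, there is an element $z\notin L$ such that $(L-\{x\})\cup \{z\}$ is a cocircuit.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $x\in X$ is not deletable. By the dual of Lemma~\ref{lem: vertical}, there is a cyclic $3$-separation $(A, \{x\}, B)$, and we may take $e\in B$. If $|A\cap X|\ge 2$, then $\cl^*(A)$ contains a triangle through $x$. Otherwise, $\cl^*(B)$ contains all but at most one element of the cocircuit $X\cup \{e\}$, hence all of it, and so it contains a triangle through $x$. Each outcome contradicts the dual of Lemma~\ref{lem: span}. This proves (i).

For (ii), let $H$ be the hyperplane $E-(X\cup \{e\})$, and let $x_1$ and $x_2$ be any two distinct non-contractible elements of $X$. For $i\in \{1, 2\}$, take a vertical $3$-separation $(A_i, \{x_i\}, B_i)$ with $e\in B_i$. If $\cl(B_i)$ contained two elements of $L$, it would contain the cocircuit $X\cup \{e\}$, contrary to Lemma~\ref{lem: span}. So
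\begin{equation}
\label{eq: one point}
L\cap \cl(B_i)=\{x_i\}.
\end{equation}
In particular, both $B_1$ and $B_2$ avoid $L$, and neither contains the other.

Now $x_2\in A_1$, and $A_2-A_1$ contains $x_1$ and the non-empty set $B_1-B_2$. If $|B_2\cap A_1|\ge 2$, then Lemma~\ref{lem: cross}, applied to $(B_2, \{x_2\}, A_2)$ with $T=A_1$, gives $x_2\in \cl(B_2\cap A_1)$. This is impossible, as $B_2\cap A_1\subseteq H$. Hence $B_2-B_1$, which equals $B_2\cap A_1$, consists of a single element $z$. Thus $|B_1\cap B_2|\ge 2$ and, by uncrossing, $B=B_1\cup B_2=B_1\cup \{z\}$ is $3$-separating.

Let $K=H-B$, so that $(K, X, B)$ partitions $E$. Since $\cl(B)$ contains $x_1$ and $x_2$, it contains $X$. Therefore
\begin{equation}
\label{eq: K}
\lambda(K)=r(K)+r(B)-r(M)\le r(K)+2-r(K\cup X).
\end{equation}
As $K\subseteq H$, we have $r(K\cup X)>r(K)$. So $\lambda(K)\le 1$, and hence $|K|\le 1$. But then $\lambda(K)=r(K)$, and \eqref{eq: K} gives $r(K\cup X)\le 2$. Since $B$ avoids $L$, we conclude that $L=K\cup X$. Thus $|L-X|\le 1$ and $A_1=(L-\{x_1\})\cup \{z\}$.

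It follows that $r(A_1)=3$, and so $\cl(B_1)$ is a hyperplane. By~\eqref{eq: one point}, this hyperplane avoids $L-\{x_1\}$. It also avoids $z$, because $x_2\in \cl(B_1\cup \{z\})-\cl(B_1)$. Hence $A_1$ is a cocircuit, as required.
\end{proof}

\subsection*{Separations and minors}

We need only the following facts about $2$-sums.

\begin{lemma}
\label{lem: 2sum}
Let $(X, Y)$ be a $2$-separation of a connected matroid $M'$. Then $M'=M_X\oplus_2 M_Y$ for connected matroids $M_X$ and $M_Y$ on $X\cup \{p\}$ and $Y\cup \{p\}$, and the following hold.
\begin{enumerate}[{\rm (i)}]
\item Each $3$-connected minor of $M'$ with at least four elements is isomorphic to a minor of $M_X$ or $M_Y$.
\item If $x\in X$ is in neither the closure nor the coclosure of $Y$ in $M'$, then both $M'/x$ and $M'\delete x$ have an $M_Y$-minor.
\end{enumerate}
\end{lemma}

\begin{proof}
The decomposition and (i) are standard \cite[Sections~7.1 and~8.3]{ox11}. In (ii), the element $x$ is neither parallel to nor in series with $p$ in $M_X$. So, if $M_1$ is $M_X/x$ or $M_X\delete x$, then $p$ is neither a loop nor a coloop of $M_1$, and the corresponding minor of $M'$ is $M_1\oplus_2 M_Y$. Now $M_1$ has a $U_{1, 2}$-minor using $p$, and $U_{1, 2}\oplus_2 M_Y\cong M_Y$.
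\end{proof}

\section{Elastic Elements in Minimal Sides}
\label{sec: sides}

This section contains the proof of Theorem~\ref{thm: side}. For the rest of the paper, $M$ has no $4$-element fans. Two lemmas are needed, the first of which finds new sides inside a given one.

\begin{lemma}
\label{lem: smaller}
Let $P$ be a $3$-separating subset of a side of $M$, with $|P|\ge 2$. Then $P$ is a side if any of the following holds:
\begin{enumerate}[{\rm (i)}]
\item $r(P)\ge 3$ and $P$ is not closed;
\item $r^*(P)\ge 3$ and $P$ is not coclosed;
\item $P$ is neither closed nor coclosed.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq: side}, $|E-P|\ge 4$. So $\lambda(P)=2$ and, by (C1), no element outside $P$ is in both $\cl(P)$ and $\cl^*(P)$.

Assume (i). Take $y\in \cl(P)-P$, and let $Q=E-(P\cup \{y\})$. As $y\notin \cl^*(P)$, orthogonality gives $y\in \cl(Q)$. So $r(Q)=r(E-P)\ge 3$ by~\eqref{eq: side}, and $(P, \{y\}, Q)$ is a vertical $3$-separation. Case (ii) is dual.

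If (iii) holds but (i) and (ii) do not, then $r(P)=r^*(P)=2$, so $|P|=2$ by~\eqref{eq: lambda}. There are distinct elements $y\in \cl(P)-P$ and $z\in \cl^*(P)-P$. The triangle $P\cup \{y\}$ and the triad $P\cup \{z\}$ form a $4$-element fan, a contradiction.
\end{proof}

\begin{lemma}
\label{lem: one}
Let $X$ be a minimal side of $M$ with $r(X), r^*(X)\ge 3$. Then at most one element of $X$ is not contractible.
\end{lemma}

\begin{proof}
Suppose that $x\in X$ is not contractible, and take a vertical $3$-separation $(A, \{x\}, B)$. Let $L_1=(A\cap X)\cup \{x\}$ and $L_2=(B\cap X)\cup \{x\}$.

\begin{sublemma}
\label{sub: lines}
Both $L_1$ and $L_2$ have rank at most two.
\end{sublemma}

Since $|E-X|\ge 4$, we may assume that $|B-X|\ge 2$. Let $P=A\cap X$. By minimality, $P$ is not a side. If $|P|\ge 2$, then $\lambda(P)=2$ and $x\in \cl(P)$ by Lemma~\ref{lem: cross}, and so $r(P)=2$ by Lemma~\ref{lem: smaller}(i). Thus $r(L_1)\le 2$, whatever the size of $P$.

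The same argument applies to $L_2$ provided $|A-X|\ge 2$. Suppose that $|A-X|\le 1$. As $r(A)\ge 3$, we have $|P|\ge 2$ and $A=P\cup \{a\}$ for some $a\notin \cl(P)$. Since $\lambda(A)=\lambda(P)$, it follows by (C1) that $a\in \cl^*(P)$. But $x\in \cl(P)$, so $P$ is a side by Lemma~\ref{lem: smaller}(iii). This contradiction proves (\ref{sub: lines}).

As $X=L_1\cup L_2$ and $r(X)\ge 3$, the sets $L_1$ and $L_2$ are distinct lines of $M|X$. Suppose that one of them has just two points, say $L_2=\{x, b\}$. Then $X=L_1\cup \{b\}$, where $b\notin \cl(L_1)$ and $\lambda(L_1)=2=\lambda(X)$. By (C1), $b\in \cl^*(L_1)$, and so $r^*(L_1)=r^*(X)\ge 3$. By Lemma~\ref{lem: smaller}(ii), $L_1$ is a side, contradicting minimality.

Hence $|L_1|, |L_2|\ge 3$. Any other line of $M|X$ meets each of $L_1$ and $L_2$ at most once. So $M|X$ has exactly two lines with three or more points, and $x$ is their common point. Thus $x$ is determined by $X$.
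\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: side}]
If $r(X), r^*(X)\ge 3$, then $|X|\ge 4$ by~\eqref{eq: lambda}, and Lemma~\ref{lem: one} and its dual show that $X$ contains two elastic elements. By duality, we may therefore assume that $r(X)=2$. Then $X$ is a side of a cyclic $3$-separation $(X, \{e\}, Y)$, so $e\in \cl^*(X)$ and, by orthogonality, $e\notin \cl(X)$.

For each $x\in X$, the segment $X-\{x\}$ is not closed and is not a side, so it is coclosed by Lemma~\ref{lem: smaller}(iii). Thus no proper subset of $X$ has $e$ in its coclosure, and so $X\cup \{e\}$ is a cocircuit. By Lemma~\ref{lem: segment}(i), every element of $X$ is deletable. Hence at most one element of $X$ is contractible, and at least two are not. In particular, $M$ has a vertical $3$-separation as well as a cyclic one, so $r(M), r^*(M)\ge 4$.

Let $W=\cl(X)$. By Lemma~\ref{lem: segment}(ii), $|W-X|\le 1$, and so $\lambda(W)=2$. Moreover, for all but at most one $w\in W$, there is an element $z\notin W$ such that $(W-\{w\})\cup \{z\}$ is a cocircuit. Indeed, Lemma~\ref{lem: segment}(ii) provides $z$ if $w$ is a non-contractible element of $X$, and we take $z=e$ if $w\in W-X$. Let $Z$ consist of one such element $z$ for each of these $w$. By the dual of Lemma~\ref{lem: theta}, $W\cup Z$ is a $\Theta$-separator of type (b).
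\end{proof}

\section{Proofs of Theorems~\ref{thm: four} and~\ref{thm: main}}
\label{sec: proofs}

The first of these theorems is now immediate.

\begin{proof}[Proof of Theorem~\ref{thm: four}]
We may assume that some element is not elastic. By Lemma~\ref{lem: vertical} or its dual, $M$ has two disjoint sides. Each contains a minimal side, and hence two elastic elements by Theorem~\ref{thm: side}.
\end{proof}

For the second, it remains to choose a side in which the minor is safe.

\begin{lemma}
\label{lem: keep}
Let $N$ be a $3$-connected minor of $M$, and suppose that $M$ has an $N$-revealing element. Then $M$ has a side $X_0$ such that both $\si(M/x)$ and $\co(M\delete x)$ have an $N$-minor for every $x\in X_0$.
\end{lemma}

\begin{proof}
By duality and Lemma~\ref{lem: vertical}, we may assume that $M$ has a vertical $3$-separation $(X, \{e\}, Y)$ such that $M/e$ has an $N$-minor. Then $(X, Y)$ is a $2$-separation of $M/e$, so $M/e=M_X\oplus_2 M_Y$ as in Lemma~\ref{lem: 2sum}. If $|E(N)|\ge 4$, choose the labels so that $M_Y$ has an $N$-minor. Let
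$$X_0=X-(\cl(Y)\cup \cl^*(Y)).$$

\begin{sublemma}
\label{sub: side}
$X_0$ is a side.
\end{sublemma}

By Lemmas~\ref{lem: span} and~\ref{lem: smaller}(i), $X_1=X-\cl(Y)$ is a side and $e\in \cl(X_1)$. Since $e\notin \cl^*(Y)$ and $\lambda(X)=2$, we have $r^*(X)+r^*(Y)=r^*(M)+1$. As $r^*(X\cup Y)=r^*(M)$, submodularity gives $r^*(X\cap \cl^*(Y))\le 1$, and so $|X\cap \cl^*(Y)|\le 1$. We may therefore assume that $X_0=X_1-\{z\}$ for some $z\in X_1\cap \cl^*(Y)$.

By orthogonality, $z\notin \cl(X_0\cup \{e\})$. But $e\in \cl(X_0\cup \{z\})$, so $e\in \cl(X_0)$ by the exchange property. Also, $z$ is not in the flat $\cl(Y)=E-X_1$, so $z\in \cl^*(X_0)$ by orthogonality. Thus $X_0$ is neither closed nor coclosed, and $\lambda(X_0)=\lambda(X_1)=2$ by (C1). As $|X_0|\ge 2$, Lemma~\ref{lem: smaller}(iii) proves (\ref{sub: side}).

Let $x\in X_0$. Since $e\in \cl(Y)$, the element $x$ is in neither the closure nor the coclosure of $Y$ in $M/e$. If $|E(N)|\ge 4$, then both $M/x$ and $M\delete x$ have an $N$-minor by Lemma~\ref{lem: 2sum}(ii). As $N$ is then simple and cosimple, so do $\si(M/x)$ and $\co(M\delete x)$.

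Finally, suppose that $|E(N)|\le 3$. Then $N$ is isomorphic to a minor of $U_{2, 3}$ or $U_{1, 3}$. So it suffices to find, in each of $\si(M/x)$ and $\co(M\delete x)$, a circuit and a cocircuit of size at least three. As $X\cup \{e\}$ is not spanning, $Y$ contains a cocircuit $D$ of $M$, and $|D|\ge 3$. Also, $Y\cup \{e\}$ contains a circuit $C$ with $|C\cap Y|\ge 3$. This is clear if $Y$ is dependent. If $Y$ is independent, then $r^*(Y)=2$ by~\eqref{eq: lambda}, so every $3$-element subset of $Y$ is a triad. The circuit in $Y\cup \{e\}$ is then not a triangle, since $M$ has no $4$-element fans.

Because $x\notin \cl(Y)\cup \cl^*(Y)$ and $e\in \cl(Y)$, the set $C$ is a circuit and $D$ is a cocircuit in both $M/x$ and $M\delete x$. For the same reason, $Y$ contains no parallel pair of $M/x$ and no series pair of $M\delete x$. Hence we may form $\si(M/x)$ so that it retains $Y\cup \{e\}$, and $\co(M\delete x)$ so that it retains $Y$. In each of these matroids, $D$ is a cocircuit and the retained elements of $C$ form a circuit containing $C\cap Y$.
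\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Take $X_0$ as in Lemma~\ref{lem: keep}, and let $X$ be a minimal side contained in $X_0$. Every elastic element of $X$ is $N$-elastic, so we may assume that $X$ contains fewer than two elastic elements. By Theorem~\ref{thm: side}, after dualising $M$ and $N$ if necessary, there are a $\Theta$-separator $W\cup Z$ of type (b) and a non-contractible element $x\in X\subseteq W$. Since $x\in X_0$, the matroid $\si(M/x)$ has an $N$-minor. Thus $\co(M^*\delete x)$ has an $N^*$-minor and is not $3$-connected. Hence $W\cup Z$ reveals $N$, contrary to hypothesis.
\end{proof}

\end{document}
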